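\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bz}{\bar\zeta}

\begin{document}

\title{Nondegenerate 3D complex Euclidean superintegrable systems and
commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalnins, Kress and Miller showed that the nondegenerate second order
superintegrable systems on complex Euclidean 3-space are parametrized by a
variety cut out by six quadrics in ten variables, that equivalent systems
fill out the leaves of an action of the Euclidean group, and that there are
ten systems in all. We give a short proof of these statements, by hand and
starting from the definition. It uses neither separation of variables nor
Gr\"obner bases, and the $5\Rightarrow6$ theorem is one of its consequences.
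The main step uses the functional independence of the constants of the motion
to show that a certain operator is scalar. The six quadrics then express the
associativity of a product on $\C^3$, and the ten systems correspond to the
ten partitions of 3 with parts of two colours. Everything except the final
enumeration holds in all dimensions $n\ge3$.
\end{abstract}

\section{Introduction}

Let $E=\C^n$, $n\ge3$, carry the bilinear form $\ip uv=\sum u_iv_i$, write
$|u|^2=\ip uu$, and consider the Hamiltonian
\[
H=|p|^2+V(x).
\]
All functions are analytic on a small ball, the letters $u,v,w,z$ stand for
constant vectors, and a vector subscript on a function or tensor denotes a
directional derivative. Symmetric tensors are identified with symmetric
operators, $K(u,v)=\ip{Ku}v$. A function $S=K(p,p)+W(x)$ is a constant of the
motion exactly when
\begin{equation}\label{const}
K_u(u,u)=0\quad\mbox{for all }u,\qquad \nabla W=K\nabla V .
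\end{equation}
The first condition makes $K$ a Killing tensor. The solvability condition for
the second, that $K\nabla V$ be curl free, is the Bertrand--Darboux equation.

A {\bf nondegenerate second order superintegrable system}, or simply a
{\bf system}, is a vector space $\cV$ of potentials with two properties.
\begin{itemize}
\item[(N)] $\cV$ is the solution space of equations of the form
\begin{equation}\label{nondeg}
V_{uv}=\ip{\nabla V}{T(u,v)}+\phi\,\ip uv ,
\end{equation}
where $T$ is a given vector valued symmetric tensor field, and the scalar
$\phi$ is determined from $V$ by taking the trace. At each point, arbitrary
values of $V,\nabla V,\phi$ are attained by exactly one solution.
\item[(S)] There are $2n-1$ Killing tensors, the metric among them, that
satisfy the Bertrand--Darboux equation for every $V\in\cV$. For at least one
$V\in\cV$ the resulting constants of the motion are functionally independent.
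\end{itemize}
For $n=3$ this is the class studied in \cite{KKM07}, where $T$ is normalized
so that $\phi=V_{11}$ and its components are called $A^{ij},B^{ij},C^{ij}$.
Points where $T$ is analytic are {\bf regular}. We identify a system with its
analytic continuations, and call two systems {\bf equivalent} if a Euclidean
motion carries one to the other.

Kalnins, Kress and Miller \cite{KKM07} described the 3D systems as the points
of an algebraic variety and proved that there are ten up to equivalence. Their
proof rests on the structure theory of \cite{KKM05}, including the theorem
that five second order symmetries force a sixth, and on the separability
results of \cite{KKM06}. It continues with a Gr\"obner basis computation and
an examination of the nongeneric separable coordinate systems one at a time.
Capel and Kress \cite{CK} classified the conformal classes of 3D systems
without separation of variables, using the same structure theory, the
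invariant theory of binary sextics and extensive computer algebra.

The work closest to ours concerns {\bf abundant} systems, those assumed to
have $n(n+1)/2$ linearly independent second order symmetries. Kress, Sch\"obel
and Vollmer \cite{KSV} derived their structure equations, with the help of
computer algebra, and reduced them to a quadratic condition on a cubic form.
Vollmer \cite{V24} showed that on flat space abundant systems amount to
commutative associative products obeying equation (\ref{riccati}) below. In
\cite{V26} he integrated that equation by a Neumann series, formed direct
products, and found that semisimple and nilpotent examples account for the
known 3D list. The product, its differential equation, its integration and the
association of algebras with the ten potentials are thus due to these authors.
Their route reaches general 3D systems through the $5\Rightarrow6$ theorem of
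\cite{KKM05}. Our contribution is a direct and short derivation of the
structure equations from (N) and (S), with no assumption of abundance, and a
proof of completeness built on it.

We proceed as follows. Section 2 attaches a product to each system and proves
that it is associative. Section 3 recovers the system from the product at one
point, in closed form. Section 4 identifies the variety and its leaves and
states the classification; Theorems \ref{variety} and \ref{ten} there are
together the main result of \cite{KKM07}. Section 5 finishes the proof by
listing the algebras of dimension 3. No result of the papers above is used.
Besides calculus we need only the fact that a finite dimensional commutative
algebra with unit is a product of local algebras \cite[Theorem 8.7]{AM}.

\section{Structure equations in flat space}

Fix a system, and let $\cK$ be the span of the Killing tensors in (S). We
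shall twice use the following remark. If a trilinear map $F$ is symmetric in
its first two arguments and $F(u,u,z)=F(u,z,u)$, then $F$ is totally
symmetric. Indeed, polarization gives $2F(u,v,z)=F(u,z,v)+F(v,z,u)$, so
$3F(u,v,z)$ is the sum of $F$ over cyclic permutations.

\medskip\noindent{\bf The product.}
Write $T(u,v)=-3uv$. This defines a commutative product on $E$ that depends on
$x$ and is not yet known to be associative. Put $u^2=uu$ and $u^3=uu^2$, and
let the tensor $D_z(u,v)$ be the derivative of $uv$ in the direction $z$.
Differentiating (\ref{nondeg}) and substituting it again, we get
\begin{equation}\label{third}
V_{uvz}=-3\ip{\nabla V}{D_z(u,v)-3(uv)z}-3\phi\ip{uv}z+\phi_z\ip uv .
\end{equation}
Since $\phi_z$ is linear in $V$ and vanishes for constant $V$, (N) gives
$\phi_z=3\ip{\nabla V}{Qz}+3\phi\ip bz$ for some operator $Q(x)$ and vector
$b(x)$. The values of $\nabla V$ and $\phi$ at a point are arbitrary, so their
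coefficients in (\ref{third}) are separately symmetric in $u,v,z$.

The coefficient of $\phi$ shows that $\ip{uv}z-\ip uv\ip bz$ is symmetric.
Equation (\ref{nondeg}) is unchanged if we replace $uv$ by $uv-\ip uv b$ and
$\phi$ by $\phi-3\ip{\nabla V}b$. We may therefore assume that
\begin{equation}\label{inv}
\ip{uv}z\ \mbox{ is totally symmetric.}
\end{equation}
A tensor $\ip uv\ip bz$ is totally symmetric only when $b=0$. Hence the
normalized product is uniquely determined by $\cV$, and for it
\begin{equation}\label{pot}
\partial_w\nabla V=\phi w-3w\nabla V,\qquad \phi_z=3\ip{\nabla V}{Qz}.
\end{equation}
Introduce
\[
\alpha(u,z)=u^2z-u(uz),\qquad \delta(u,z)=D_z(u,u)-D_u(u,z).
\]
Comparing the coefficients of $\nabla V$ in $V_{uuz}$ and $V_{uzu}$, we find
\begin{equation}\label{d1}
\delta=3\alpha+|u|^2Qz-\ip uz Qu .
\end{equation}

\medskip\noindent{\bf The Killing tensors.}
The Bertrand--Darboux equation says that $\partial_w\big(K(u,\nabla V)\big)$
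is symmetric in $u,w$. By (\ref{pot}), and because $v=\nabla V$ is arbitrary
at a point, it holds for all $V\in\cV$ if and only if
\[
K_w(u,v)-K_u(v,w)=3K(u,vw)-3K(w,uv).
\]
Add to this the same equation with $u,v$ interchanged, and the Killing equation
$K_w(u,v)+K_u(v,w)+K_v(u,w)=0$. The result is
\begin{equation}\label{kill}
K_w(u,v)=K(u,vw)+K(v,uw)-2K(w,uv).
\end{equation}
Conversely, (\ref{kill}) implies both the Killing and the Bertrand--Darboux
equations, as substitution shows.

By (\ref{const}) and (\ref{kill}) the derivatives of $S=K(p,p)+W$ are
\begin{equation}\label{dS}
\nabla_pS=2Kp,\qquad S_w=2\ip{Kp}{pw}+\ip{Kq}w,\qquad
\mbox{where } q=\nabla V-2p^2 .
\end{equation}
Thus $dS=0$ at $(x,p)$ exactly when $Kp=Kq=0$. (Equation (\ref{kill}) appears
in \cite{KKM05,KSV}. A computation like (\ref{dS}) is used in \cite{KSV} to
deduce functional independence from abundance; we argue in the other
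direction.) By (S), the linear map
\[
\cK\longrightarrow E\oplus E,\qquad K\longmapsto\big(K(x)u,\,K(x)z\big)
\]
has rank $2n-1$ for one triple $(x,u,z)$, and therefore for a dense open set
of triples. Its image satisfies $\ip{Ku}z=\ip{Kz}u$. So for these triples the
image is the whole hyperplane
\begin{equation}\label{hyper}
\{(\xi,\eta)\in E\oplus E:\ \ip\xi z=\ip\eta u\}.
\end{equation}

Now we produce a second linear relation between $Ku$ and $Kz$. The Killing
equation gives $2K_{uu}(u,z)=-K_{zu}(u,u)=0$, while (\ref{kill}) gives
$K_u(u,z)=K(z,u^2)-K(u,uz)$. Differentiating the latter along $u$ we obtain
\[
0=K\big(z,D_u(u,u)\big)-K\big(u,D_u(u,z)\big)+K_u(z,u^2)-K_u(u,uz).
\]
By (\ref{kill}) again,
\begin{align*}
K_u(z,u^2)&=K(z,u^3)+K(u^2,uz)-2K(u,u^2z),\\
K_u(u,uz)&=K(uz,u^2)-K\big(u,u(uz)\big).
\end{align*}
Therefore
\[
\ip{Ku}{M_uz}=\ip{Kz}{M_uu},\qquad\mbox{where } M_uz=D_u(u,z)+2u^2z-u(uz).
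\]
This relation holds on the hyperplane (\ref{hyper}), so it is a multiple of
the equation of that hyperplane. In particular $M_uz$ is a multiple of $z$. By
continuity $M_uz\wedge z=0$ for all $x,u,z$, and so the operator $M_u$ is
scalar. It depends quadratically on $u$. Thus there is a quadratic form
$\lambda(u)=\lambda(u,u)$, depending on $x$, such that
\begin{equation}\label{key}
D_u(u,z)=\lambda(u)z+u(uz)-2u^2z .
\end{equation}
This is all that we need from (S).

\medskip\noindent{\bf Associativity.}
Setting $z=u$ in (\ref{key}) gives $D_u(u,u)=\lambda(u)u-u^3$. Differentiate
this identity with respect to $u$ in the direction $z$:
\[
D_z(u,u)+2D_u(u,z)=\lambda(u)z+2\lambda(u,z)u-u^2z-2u(uz).
\]
Subtracting three times (\ref{key}), we get
\begin{equation}\label{d2}
\delta=5\alpha-2\lambda(u)z+2\lambda(u,z)u .
\end{equation}
Also $\ip{D_u(u,z)}z=\lambda(u)|z|^2+|uz|^2-2\ip{u^2}{z^2}$ by (\ref{key}),
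and $\ip{D_z(u,u)}z=\ip{D_z(z,u)}u$ by (\ref{inv}). Hence
\begin{equation}\label{d3}
\ip\delta z=\lambda(z)|u|^2-\lambda(u)|z|^2 .
\end{equation}

Let $u$ be a null vector. Since $n\ge3$ there is a $z\perp u$ with $|z|^2=1$.
Then (\ref{d1}), (\ref{d2}) and (\ref{d3}) give three values for
$\ip\delta z$:
\[
3\ip\alpha z=5\ip\alpha z-2\lambda(u)=-\lambda(u).
\]
They force $\lambda(u)=0$. A quadratic form that vanishes on the null cone is
a multiple of the metric, so we can write $\lambda(u)=\frac52\kappa|u|^2$ with
$\kappa=\kappa(x)$. Now (\ref{d3}) says that $\ip\delta z=0$ for all $u,z$,
while by (\ref{d2}) and (\ref{inv}) the operator $z\mapsto\delta(u,z)$ is
symmetric. Consequently
\begin{equation}\label{kappa}
\delta=0,\qquad \alpha(u,z)=\kappa\big(|u|^2z-\ip uz u\big).
\end{equation}
By the opening remark $D_z(u,v)$ is totally symmetric, and (\ref{key}) becomes
\begin{equation}\label{Dk}
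D_z(u,u)=-u^2z+\tfrac32\kappa|u|^2z+\kappa\ip uz u .
\end{equation}
Taking $u\perp z$ with $|u|^2=1$ in (\ref{d1}) gives $Qz=-3\kappa z$, so
$d\phi=-9\kappa\,dV$. Then $d\kappa\wedge dV=0$ for all $V\in\cV$, and
$\kappa$ is constant.

It remains to see that $\kappa=0$. Differentiation of (\ref{Dk}) gives
\[
\partial_w\partial_z(u^2)=-D_w(u^2,z)-z\,D_w(u,u).
\]
The left side and the first term on the right are symmetric in $w,z$. Hence so
is the last term, and in particular $z\,D_u(u,u)=u\,D_z(u,u)$. Take the scalar
product with $u$, insert (\ref{Dk}), and use (\ref{inv}) to remove the
arbitrary vector $z$:
\[
-uu^3+\tfrac52\kappa|u|^2u^2=-u^2u^2+\tfrac32\kappa|u|^2u^2+\kappa\ip u{u^2}u .
\]
Since $u^2u^2-uu^3=\alpha(u,u^2)$, equation (\ref{kappa}) reduces this to
\[
2\kappa\big(|u|^2u^2-\ip u{u^2}u\big)=0 .
\]
Suppose $\kappa\ne0$. Then the gradient $3u^2$ of the cubic form $\ip{u^2}u$
is everywhere normal to the connected quadric $|u|^2=1$, so the cubic is
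constant there. Being odd and homogeneous, it vanishes identically. The product
is then zero, which contradicts (\ref{kappa}). Thus $\kappa=0$ and $\alpha=0$.
By the opening remark $(uv)z$ is totally symmetric, and we have proved the
following result.

\begin{theorem}\label{structure}
The product of a system is associative at every regular point, and it
satisfies
\begin{equation}\label{riccati}
D_z(u,v)=-uvz .
\end{equation}
\end{theorem}

\section{The system generated by an algebra}

By a {\bf Frobenius algebra} we mean a commutative associative product on $E$
that satisfies (\ref{inv}). It need not have a unit. Let $A$ be such an
algebra. From now on juxtaposition denotes the fixed product of $A$, and we
write $\circ_x$, or $\circ$, for a product that varies with the point.

Adjoin a unit $1$ to $A$. Each element of $\C1\oplus A$ acts on $E=A$ as a
symmetric operator. Put $X=1+x$, and let $\Omega_A$ be the set of $x\in E$ for
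which $X$ is invertible. It contains $0$ and is the complement of the zero set
of a polynomial, so it is connected. For $x\in\Omega_A$ define
\begin{equation}\label{circ}
u\circ_xv=X^{-1}uv .
\end{equation}
This is again a Frobenius algebra, and
$\partial_z(u\circ v)=-X^{-2}uvz=-(u\circ v)\circ z$. So (\ref{circ}) solves
(\ref{riccati}). It is the only solution equal to $A$ at the origin, because
(\ref{riccati}) is an ordinary differential equation along each ray.

Next we solve (\ref{nondeg}) with $T(u,v)=-3u\circ v$. Every term of
(\ref{third}) other than $\phi_z\ip uv$ is now totally symmetric, so $\phi$ is
constant for any solution. By (\ref{pot}), a solution is then determined by
the values of $V,\nabla V,\phi$ at one point. For $c\in E$ and $\gamma\in\C$
the vector field
\begin{equation}\label{grad}
G=X^{-3}c+\gamma\,(X-X^{-3})
\end{equation}
satisfies $\partial_wG=4\gamma w-3w\circ G$. The right side is a symmetric
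operator applied to $w$, so locally $G=\nabla V$, and $V$ solves
(\ref{nondeg}) with $\phi=4\gamma$. At any point of $\Omega_A$ we can give $G$
and $\phi$ arbitrary values by choosing $c$ and $\gamma$. Hence (N) holds, and
(\ref{grad}) yields all the potentials.

For a constant symmetric bilinear form $k$ on $E$, set
\begin{equation}\label{K}
K(u,v)=k(Xu,Xv)-k(X^2-1,uv).
\end{equation}
Then
\begin{align*}
K_w(u,v)&=k(Xu,vw)+k(Xv,uw)-2k(Xw,uv),\\
K(u,v\circ w)&=k(Xu,vw)-k(X^2-1,X^{-1}uvw).
\end{align*}
The last term is symmetric in $u,v,w$ and cancels from the right side of
(\ref{kill}). So $K$ solves (\ref{kill}), with $K=k$ at the origin. These are
all the solutions, since a solution of (\ref{kill}) is determined by its value
at a point.

Finally choose $V$ with $\nabla V(0)\ne0$, and a small momentum $p$ such that
$p$ and $q=\nabla V(0)-2p^2$ are linearly independent. The map
$k\mapsto(kp,kq)$ has rank $2n-1$, and the metric is not in its kernel. By
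(\ref{dS}) there are $2n-1$ functionally independent constants of the motion,
one of which is $H$. This is (S). Together with Theorem \ref{structure} we
obtain:

\begin{theorem}\label{bijection}
For $n\ge3$, evaluation of the product at the origin is a bijection from the
systems regular at the origin to the Frobenius algebras on $E$. The system
of $A$ has the potentials with gradients (\ref{grad}) and the Killing tensors
(\ref{K}). In particular, every system has exactly $n(n+1)/2$ linearly
independent second order symmetries, modulo constants.
\end{theorem}

For $n=3$ the last statement is the $5\Rightarrow6$ theorem.

\section{The variety and its leaves}

Now let $n=3$. A commutative product satisfying (\ref{inv}) is given by the
ten components $P_{ijk}=-3\ip{e_ie_j}{e_k}$ of a symmetric tensor. It is
associative if and only if $(e_ie_k)e_l=(e_ie_l)e_k$ for all indices, that is,
if and only if
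\[
R_{ijkl}=\sum_m\big(P_{ikm}P_{jlm}-P_{ilm}P_{jkm}\big)=0 .
\]
The tensor $R$ is skew in $ij$, skew in $kl$ and symmetric under exchange of
the two pairs. So these are six quadratic equations, and they define a variety
$\Sigma\subset\C^{10}$ whose points are the Frobenius algebras.

This is the variety of \cite{KKM07}. Equation (\ref{nondeg}) reads
$V_{ij}=\sum_kP_{ijk}V_k+\phi\delta_{ij}$, so the ten variables used there are
the following linear coordinates on our $\C^{10}$:
\begin{gather*}
A^{12}=P_{112},\quad B^{12}=P_{122},\quad A^{13}=P_{113},\quad
A^{23}=P_{123},\quad B^{23}=P_{223},\\
A^{22}=P_{122}-P_{111},\quad B^{22}=P_{222}-P_{112},\\
A^{33}=P_{133}-P_{111},\quad B^{33}=P_{233}-P_{112},\quad
C^{33}=P_{333}-P_{113}.
\end{gather*}
On substitution the six quadrics of that paper become
\begin{gather*}
I^{(a)}=R_{2123},\qquad I^{(d)}=R_{1213},\qquad I^{(e)}=R_{3132},\\
I^{(b)}=R_{1212}-R_{1313},\qquad I^{(c)}=R_{2323}-R_{1212},\\
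I^{(f)}=R_{1212}+R_{1313}+R_{2323}.
\end{gather*}

Rotations act linearly on $\Sigma$. A translation $x\in\Omega_A$ acts by
sending $A$ to $\circ_x$. Formula (\ref{circ}) gives
$(\circ_x)_y=\circ_{x+y}$, both sides being defined for the same $y$, so we
have a local action of the Euclidean group. Its orbits are the {\bf leaves}:
the leaf through $A$ is the connected set of all rotations of the products
$\circ_x$, $x\in\Omega_A$.

By Theorem \ref{bijection} the system of $\circ_x$ is a translate of the
system of $A$. So points of one leaf give systems related by a proper motion.
Conversely, suppose that a proper motion carries the system of $A$ to that of
$A'$. It carries one field of products (\ref{circ}) to the other, and
comparing them at a point where both are defined shows that $A$ and $A'$ lie
on the same leaf. We shall see in Section \ref{potentials} that each system
has an orientation reversing symmetry, so it makes no difference whether
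improper motions are allowed. Thus:

\begin{theorem}\label{variety}
Each point of $\Sigma$ is the 10-tuple, at a given regular point, of exactly
one 3D system, and every 3D system arises in this way. Two points of $\Sigma$
determine equivalent systems if and only if they lie on the same leaf.
\end{theorem}

To name the leaves, write $[t^k]$ for the coefficient of $t^k$ and define two
families of Frobenius algebras of dimension $m$, which we call {\bf blocks}:
\begin{align*}
U_m&=\C[t]/(t^m),&\ip uv&=[t^{m-1}]\,uv,\\
N_m&=t\C[t]/(t^{m+1}),&\ip uv&=[t^{m+1}]\,uv .
\end{align*}
In the scalar products $u$ and $v$ are multiplied as polynomials. Put
$\zeta=x_1+ix_2$, $\bz=x_1-ix_2$ and $r^2=x_1^2+x_2^2+x_3^2$.

\begin{theorem}\label{ten}
There are exactly ten nondegenerate second order superintegrable systems on
complex Euclidean 3-space, up to equivalence. They correspond to the ten
orthogonal direct sums of blocks of total dimension 3. The potentials of each
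are spanned by the constants and the four functions in the following table,
whose labels are those of \cite{KKM07}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
&\mbox{algebra}&\mbox{potentials}\\\hline
\mathrm{I}&U_1\oplus U_1\oplus U_1&r^2,\quad x_1^{-2},\quad x_2^{-2},\quad x_3^{-2}\\
\mathrm{II}&U_2\oplus U_1&r^2,\quad \zeta^{-2},\quad \bz\zeta^{-3},\quad x_3^{-2}\\
\mathrm{III}&U_3&r^2,\quad \zeta^{-2},\quad x_3\zeta^{-3},\quad(\zeta\bz-3x_3^2)\zeta^{-4}\\
\mathrm{IV}&N_1\oplus U_1\oplus U_1&4x_1^2+x_2^2+x_3^2,\quad x_1,\quad x_2^{-2},\quad x_3^{-2}\\
\mathrm{V}&U_2\oplus N_1&\zeta\bz+4x_3^2,\quad \zeta^{-2},\quad \bz\zeta^{-3},\quad x_3\\
\mathrm{VI}&N_2\oplus U_1&4\zeta\bz-2\bz^3+x_3^2,\quad \bz,\quad 2\zeta-3\bz^2,\quad x_3^{-2}\\
\mathrm{VII}&N_3&r^2+6\zeta^2x_3+5\zeta^4,\quad \zeta,\quad x_3+3\zeta^2,\\
&&\qquad\bz+12\zeta x_3+16\zeta^3\\
\mathrm{O}&N_1\oplus N_1\oplus N_1&r^2,\quad x_1,\quad x_2,\quad x_3\\
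\mathrm{OO}&N_1\oplus N_1\oplus U_1&4x_1^2+4x_2^2+x_3^2,\quad x_1,\quad x_2,\quad x_3^{-2}\\
\mathrm{A}&N_2\oplus N_1&6r^2+\bz^3,\quad \bz,\quad 2\zeta+\bz^2,\quad x_3
\end{array}
\]
\end{theorem}

\section{Completion of the proof}

Let $A\in\Sigma$. Write $\C1\oplus A$ as a product of local algebras. The
homomorphism onto $\C$ with kernel $A$ is nonzero on exactly one factor. Hence
$A$ is the direct sum of the other factors, which are local algebras with
unit, and of the maximal ideal $N$ of that factor, which is nilpotent and may
be zero. The summands are orthogonal: if $u$ lies in a summand with unit $e$
and $v$ in another summand, then $\ip uv=\ip{eu}v=\ip u{ev}=0$. So the scalar
product is nondegenerate on each, and (\ref{circ}) can be computed one summand
at a time.

\subsection{Summands with a unit}

Let $B$ be a local summand of dimension $m\le3$, with unit $e$. We claim that
$B\cong\C[t]/(t^m)$. This is clear for $m\le2$. For $m=3$ the maximal ideal
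contains an element $t$ with $t^2\neq0$. Otherwise all products in that ideal
would vanish, and by $\ip uv=\ip{uv}e$ it would be an isotropic plane in a
nondegenerate 3-space. Since $t$ is nilpotent, $e,t,t^2$ is a basis and
$t^3=0$.

The linear form $\ip{\,\cdot\,}e$ can be written as $u\mapsto[t^{m-1}]\,cu$
for some $c\in B$, and then $\ip uv=[t^{m-1}]\,cuv$. The element $c$ is
invertible, for otherwise $t^{m-1}$ would be orthogonal to $B$. By the
binomial series $c=s^2$ for an invertible $s\in B$. Translate by
$x=s^{-1}-e$. The other summands are unaffected, and on $B$ the product becomes
$u\circ v=suv$. The map $u\mapsto su$ is now an isometric isomorphism from
$(B,\circ)$ onto $U_m$.

\subsection{The nilpotent summand}

We first split $N$ into orthogonal ideals, each with a basis $t,\dots,t^m$
such that $t^{m+1}=0$. If $t^3\ne0$ for some $t\in N$, then $t,t^2,t^3$ is
such a basis of $N$. If $N^2=0$, any orthogonal basis gives a splitting into
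lines. In the remaining case $N^2\ne0$, and $N^3=0$ by polarization. Then
$N^2$ is isotropic, since $\ip{uv}{wz}=\ip{uvw}z=0$, and so it is a line.
Choose $t$ with $\ip{t^2}t\ne0$. The plane spanned by $t,t^2$ is
nondegenerate. Its orthogonal complement in $N$ has dimension at most one and
is orthogonal to $N^2=\C t^2$, so by (\ref{inv}) it annihilates $N$. This is
the required splitting.

On each piece, (\ref{inv}) shows that $\ip{t^i}{t^j}=h_{i+j}$ depends only on
$i+j$ and vanishes for $i+j>m+1$. Nondegeneracy gives $h_{m+1}\ne0$, and we
rescale $t$ to make $h_{m+1}=1$. For $2\le k\le m$, replacing $t$ by
$t+at^{m+2-k}$ adds $ka$ to $h_k$ and does not change $h_l$ for $l>k$. So we
can make $h_m,\dots,h_2$ vanish in turn, and the piece is $N_m$.

\subsection{Counting the systems}

We have shown that every system is equivalent to that of an orthogonal sum of
blocks. There are two such sums with dimensions $3$, four with dimensions
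$2+1$ and four with dimensions $1+1+1$. Each gives a system, by Theorem
\ref{bijection}.

The map $u\mapsto X^{-1}u$ is an algebra isomorphism from $(E,\circ_x)$ to
$A$. Hence equivalent systems have isomorphic algebras. No two of the ten
algebras are isomorphic, since they are distinguished by the dimensions of the
local summands with unit together with $\dim N^2$. So there are exactly ten
systems.

\subsection{The potentials}\label{potentials}

The field (\ref{grad}) splits over the blocks, with the same $\gamma$ in each.
On a block, $X$ acts as multiplication by
\[
Y=y_0+\dots+y_{m-1}t^{m-1}\quad(U_m),\qquad
Y=1+y_1t+\dots+y_mt^m\quad(N_m),
\]
and the $y_k$ serve as affine coordinates. Let $d=m-1$ for $U_m$ and $d=m+1$
for $N_m$. For $c$ in the block, the function $[t^d]\,cY^{-2}$ has gradient
$-2Y^{-3}c$. The function
\[
\rho=[t^d]\,Y^2\quad(U_m),\qquad \rho=[t^d]\,(Y^2+Y^{-2})\quad(N_m)
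\]
has gradient $2Y$ or $2(Y-Y^{-3})$, respectively. On $U_m$ the missing term
$Y^{-3}$ can be absorbed in $c$. So the potentials are spanned by the
constants, the sum of the $\rho$ over all blocks, and the functions
$[t^d]\,cY^{-2}$ of the individual blocks. Expanding $Y^{-2}$ gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
&|y|^2&\rho&\mbox{basis of the functions }[t^d]\,cY^{-2}\\\hline
U_1&y_0^2&|y|^2&y_0^{-2}\\
U_2&2y_0y_1&|y|^2&y_0^{-2},\ \ y_1y_0^{-3}\\
U_3&2y_0y_2+y_1^2&|y|^2&y_0^{-2},\ \ y_1y_0^{-3},\ \ (2y_0y_2-3y_1^2)y_0^{-4}\\
N_1&y_1^2&4|y|^2&y_1\\
N_2&2y_1y_2&4|y|^2-4y_1^3&y_1,\ \ 2y_2-3y_1^2\\
N_3&2y_1y_3+y_2^2&4|y|^2-12y_1^2y_2+5y_1^4&y_1,\ \ 2y_2-3y_1^2,\ \ y_3-3y_1y_2+2y_1^3
\end{array}
\]
The table of Theorem \ref{ten} results from the following isometric
substitutions. Use a Cartesian coordinate for each block of dimension one, and
take
\begin{align*}
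U_2:&\quad(y_0,y_1)=(\zeta,\bz/2),\\
U_3:&\quad(y_0,y_1,y_2)=(\zeta,x_3,\bz/2),\\
N_2:&\quad(y_1,y_2)=\big(a\bz,\zeta/(2a)\big),\quad
a^3=\tfrac12\mbox{ for VI},\quad a^3=-\tfrac16\mbox{ for A},\\
N_3:&\quad(y_1,y_2,y_3)=\big(\sqrt2\,\zeta,-x_3,\bz/(2\sqrt2)\big).
\end{align*}

Lastly, each space of potentials is preserved by an isometry of determinant
$-1$. If there is a block of dimension one, change the sign of its coordinate.
For $U_3$ change the signs of all three coordinates. For $N_3$ use
$(y_1,y_2,y_3)\mapsto(iy_1,-y_2,-iy_3)$. This finishes the proofs of Theorems
\ref{variety} and \ref{ten}.

\section{Outlook}

Sections 2 and 3 make no use of the value $n=3$. They show that on flat space
of any dimension $n\ge3$ every nondegenerate system is abundant, so that this
hypothesis can be dropped from the flat results of \cite{KSV,V24,V26}. We know
of no earlier proof of this for $n>3$. The classification in dimension $n$ is
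thereby reduced to that of Frobenius algebras under isometries and the shifts
(\ref{circ}). The blocks $U_m$ and $N_m$ cease to be sufficient at $n=4$,
where the local algebra $\C[s,t]/(s^2,t^2)$ appears.

We have not considered degenerate potentials, or the supplementary results of
\cite{KKM07} on the coordinates in which each system separates. It would be
natural to try the argument of Section 2 on the sphere and on other
conformally flat spaces, since the step leading to (\ref{hyper}) does not
depend on flatness.

\end{document}
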